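\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[sort]{cite}
\usepackage{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Pc{\mathcal{P}}
\def\Sc{\mathcal{S}}
\def\Tc{\mathcal{T}}
\def\Uc{\mathcal{U}}
\def\Ec{\mathcal{E}}
\def\supp{\operatorname{supp}}
\def\osc{\operatorname{osc}}

\begin{document}

\title{Optimal order isogeometric Galerkin methods with asymptotically\\ one quadrature point per element}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct quadrature rules with positive weights for the Galerkin approximation of scalar elliptic problems by maximally smooth splines of degree $p$ on uniformly refined patches in $\R^d$. For every $p$ and $d$, the rules use $1+o(1)$ points per element as $h\to0$ and retain the optimal order $p$ in the energy norm. With $1+\varepsilon$ points per element, for any $\varepsilon>0$, they also retain the order $p+1$ in $L^2$. Generalized Gaussian rules for these spaces use about $(p/2)^d$ points per element. The stiffness matrix is symmetric and needs no stabilization. On fine meshes it is spectrally equivalent to the exact one, with constants independent of $p$. The number of points is optimal among rules with a nonsingular mass matrix, and within a factor $d$ of optimal among all rules. We also prove that, already in one dimension, $p/2$ points per element are asymptotically necessary if the rule has a fixed boundary closure, or if arbitrary quasi-uniform knots are admitted.
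\end{abstract}

\section{Introduction.}

Isogeometric analysis \cite{HCB,BBSV} approximates solutions of partial differential equations by splines of degree $p$ and smoothness up to $C^{p-1}$. At maximal smoothness these spaces have asymptotically one unknown per element, whatever the degree. Much of this advantage is lost in numerical integration, since the elementwise Gauss rule visits $(p+1)^d$ points per unknown. Hughes, Reali, and Sangalli \cite{HRS} raised the problem of finding rules that exploit the smoothness and use as few points as possible. Their half-point rule integrates a spline space with about half as many points as its dimension, in agreement with the theory of Gaussian rules for splines \cite{MP}. Many optimal and reduced rules have since been computed \cite{ACHRS,BC,HCSH,SHH}. However, the univariate spaces that contain the integrands have dimension at least $p$ per element. Tensor products of Gaussian rules for these spaces therefore still need about $(p/2)^d$ points per element.

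Several methods reach a count that is independent of $p$ by changing the formulation. Weighted quadrature \cite{CST,ST} uses $2^d$ points per element, but its weights depend on the test function and its matrices are in general nonsymmetric. The method of \cite{FDG} applies two superconvergent points per element and direction to the weighted residual form. Test functions are corrected in \cite{HiCB}, and in \cite{MJ} the coefficients are interpolated by splines and products of three B-splines are integrated exactly. Greville rules \cite{ZHSSS} keep the Galerkin form and are supported by numerical experiments. At the other extreme, the centroid rule for multilinear elements has zero energy (hourglass) modes, which are usually removed by stabilization \cite{FB}.

We are not aware of a quadrature rule for the Galerkin form that has been proved stable and of optimal order for all degrees with a number of points per element bounded in $p$. Here we show that such rules exist on uniformly refined patches, and that asymptotically one point is enough. The point is placed off center, where sampling of splines is stable. For even $p$ its coordinates are a zero of a Bernoulli polynomial. For odd $p$ the corresponding choice is unstable when $d\ge2$, and we alternate two quarter points from one layer of elements to the next. Near the boundary of a patch the rule is blended with the Gauss rule. For $p\ge3$ this step cannot be replaced by a fixed modification in a few boundary elements: we prove that a rule of that form needs $p/2$ points per element throughout the interior.

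We establish coercivity with constants independent of the degree (Theorem~\ref{thm:stab}), order $p$ in $H^1$ with $1+O(h^{1/(p+1)})$ points per element (Theorem~\ref{thm:H1}), and order $p+1$ in $L^2$ with $1+\varepsilon$ points per element (Theorem~\ref{thm:L2}). Proposition~\ref{prop:count} shows in what sense the count is optimal, and Theorem~\ref{thm:lower} shows that it cannot be achieved on arbitrary quasi-uniform knots. Several classical ideas enter the proofs: the Strang--Fix conditions \cite{SF}, the Fourier analysis of cardinal spline interpolation at shifted nodes \cite{Sch,dBS}, and the treatment of quadrature by Strang's lemma and duality \cite{Cia}. Zeros of Bernoulli polynomials are familiar from superconvergence and qualocation \cite{Wah,CS}, and lattice rules with a boundary layer go back to Sobolev \cite{SV}. Our results are asymptotic in $h$, the constants in the error bounds depend on $p$, and we make no claim about efficiency on coarse meshes.

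Section 2 contains the construction and the stability proof. Sections 3 and 4 treat the errors in $H^1$ and $L^2$, and Section 5 gives the lower bounds.

\section{Definition of the method.}

\subsection{Preliminaries.}
Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain. The model problem is
\begin{equation}\label{pde}
-\nabla\cdot(K\nabla u)=f\ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega,
\end{equation}
with a symmetric, bounded, uniformly positive definite matrix $K$. The closure of $\Omega$ is a finite union of patches $F_r(D)$, where $D=[0,1]^d$ and each $F_r$ is a diffeomorphism that is smooth up to the boundary. The patches are conforming: they meet only along images of faces of $D$, on which their parametrizations agree up to an isometry. With $J_r=|\det DF_r|$, set
\[
v_r=v\circ F_r,\qquad K_r=J_r\,DF_r^{-1}(K\circ F_r)DF_r^{-T},\qquad f_r=J_r\,f\circ F_r .
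\]
Let the eigenvalues of all $K_r(x)$ lie in $[k_0,k_1]$, $k_0>0$. The solution $u\in H_0^1(\Omega)$ satisfies $a(u,v)=\ell(v)$ for all $v\in H^1_0(\Omega)$, where
\begin{equation}\label{weak}
a(u,v)=\sum_r\int_DK_r\nabla u_r\cdot\nabla v_r,\qquad \ell(v)=\sum_r\int_Df_rv_r .
\end{equation}

We write $\|\cdot\|$ and $\|\cdot\|_m$ for the $L^2$ and $H^m$ norms, and add the set as a subscript when needed. The norm $\|\cdot\|_{m,\infty}$ is that of $W^{m,\infty}$, taken patch by patch on $\Omega$. The polynomials of total degree at most $m$ form the space $\Pc_m$. A constant $C$ may depend on $p$, $d$, $K$, and the patches, but not on the parameters $h$ and $\delta$ introduced below.

\subsection{Spline spaces.}
Let $B_k$ be the cardinal B-spline of order $k$, that is, of degree $k-1$. It is supported in $[0,k]$ and symmetric about $k/2$, and its Fourier transform is
\[
\hat B_k(\xi)=\int B_k(x)e^{-i\xi x}\,dx=\Big(\frac{1-e^{-i\xi}}{i\xi}\Big)^k .
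\]
Fix $p\ge1$. Let $B^0$ be the tensor product of $d$ copies of $B_{p+1}$. For $1\le j\le d$, let $B^j$ be the same product with the $j$-th factor replaced by $B_p$. Let $\Sc^j$ consist of the finite linear combinations of the translates $B^j_\alpha=B^j(\cdot-\alpha)$, $\alpha\in\Z^d$. Then $\partial_j\Sc^0\subset\Sc^j$. Local linear independence of B-splines gives
\begin{equation}\label{local}
|c_\alpha|\le C\|w\|_E\quad\mbox{if } w=\sum_\alpha c_\alpha B^j_\alpha\mbox{ and $E\subset\supp B^j_\alpha$ is a cell of the integer grid.}
\end{equation}

Divide $D$ into $N^d$ cubes of side $h=1/N$, called elements, and define
\[
\Sc^j_h=\{w(\cdot/h)|_D:\ w\in\Sc^j\},\qquad V_h=\{v\in H_0^1(\Omega):\ v_r\in\Sc^0_h\mbox{ for all }r\}.
\]
We use the standard approximation properties of $V_h$, which follow from tensor-product quasi-interpolation \cite{Schu,BBSV}. For $u,\phi\in H^1_0(\Omega)$ there are $u^I,\phi_h\in V_h$ with
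\begin{align}
\|u-u^I\|_{0,\infty}+h\|u-u^I\|_{1,\infty}&\le Ch^{p+1}\|u\|_{p+1,\infty},\label{app1}\\
\|\phi-\phi_h\|_1&\le Ch\|\phi\|_2,\label{app2}
\end{align}
whenever the right-hand sides are finite.

\subsection{A one-point rule on the integer grid.}

\subsubsection{Nodes and exactness.}
Let $\beta_k$ be the Bernoulli polynomial of degree $k$. We recall that
\begin{equation}\label{bern}
\beta_k(\tau)=-k!\sum_{n\ne0}\frac{e^{2\pi in\tau}}{(2\pi in)^k}\quad(0<\tau<1),\qquad \beta_k(1-\tau)=(-1)^k\beta_k(\tau).
\end{equation}
For even $p$ the values
\[
\beta_p(\tfrac16)=\tfrac12(1-2^{1-p})(1-3^{1-p})\beta_p(0),\qquad \beta_p(\tfrac14)=-2^{-p}(1-2^{1-p})\beta_p(0)
\]
have opposite signs, so $\beta_p$ has a zero $\sigma\in(1/6,1/4)$. In the cell $\nu+[0,1]^d$, $\nu\in\Z^d$, we place the single node $\nu+\theta_\nu$, where
\begin{equation}\label{nodes}
\theta_\nu=\begin{cases}
(\sigma,\dots,\sigma,\sigma),&p\mbox{ even},\\[2pt]
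(\frac14,\dots,\frac14,\frac12),&p\mbox{ odd},\ \nu_d\mbox{ even},\\[2pt]
(\frac34,\dots,\frac34,\frac12),&p\mbox{ odd},\ \nu_d\mbox{ odd}.
\end{cases}
\end{equation}
The one-point rule is $R(g)=\sum_\nu g(\nu+\theta_\nu)$. The cells with a common value of $\nu_d$ form a layer, and on each layer $R$ is a product rule in the first $d-1$ variables.

The first lemma is the Strang--Fix property of B-splines, together with its first nonzero remainder.

\begin{lemma}\label{lem:SF}
For $k\ge1$ and $0<\tau<1$,
\[
\sum_{l\in\Z}(l+\tau)^mB_k(l+\tau)-\int x^mB_k(x)\,dx=
\begin{cases}0,&0\le m<k,\\ (-1)^{k+1}\beta_k(\tau),&m=k.\end{cases}
\]
\end{lemma}
\begin{proof}
The left-hand side is a polynomial in $\tau\in(0,1)$ with mean zero. Its $n$-th Fourier coefficient, $n\ne0$, is $i^m\hat B_k^{(m)}(2\pi n)$. This is zero for $m<k$ and equals $(-1)^kk!\,(2\pi in)^{-k}$ for $m=k$. Now compare with \eqref{bern}.
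\end{proof}

\begin{lemma}\label{lem:exact}
For all $g\in\Pc_p$ and $w\in\Sc^j$, $0\le j\le d$, we have $R(gw)=\int_{\R^d}gw$.
\end{lemma}
\begin{proof}
We may take $w=B^j_\alpha$ and let $g$ be a monomial in $x-\alpha$. Sum first within each layer and then over the layers. By Lemma~\ref{lem:SF}, every univariate sum equals the corresponding integral unless $j\ge1$ and $g=(x_j-\alpha_j)^p$. In that case the sum in the $j$-th variable has the error $\pm\beta_p(\tau)$, where $\tau$ is the $j$-th component of $\theta_\nu$. This is zero if $p$ is even, and also if $p$ is odd and $j=d$. If $p$ is odd and $j<d$, then $\beta_p(3/4)=-\beta_p(1/4)$, and the total error is
\[
\pm\beta_p(\tfrac14)\sum_{l=0}^p(-1)^lB_{p+1}(l+\tfrac12).
\]
The terms with indices $l$ and $p-l$ cancel, by the symmetry of $B_{p+1}$.
\end{proof}

\subsubsection{Sampling inequalities.}
The rule $R$ is not exact for products of two splines. We next show that it still controls their norms, uniformly in the degree.

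\begin{lemma}\label{lem:sample}
Let $s$ be a real finite combination of integer translates of $B_k$, and let $0<\tau<1$. Then
\begin{equation}\label{samp-up}
\sum_{l}s(l+\tau)^2\le7\|s\|^2,\qquad\mbox{and}\qquad\|s'\|\le5\|s\|\ \mbox{ if }k\ge2 .
\end{equation}
If $|\sin2\pi\tau|\ge\sqrt3/2$, or if $k$ is odd and $\tau=1/2$, then also
\begin{equation}\label{samp-low}
\sum_{l}s(l+\tau)^2\ge\tfrac1{16}\|s\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
For $k=1$ the sum equals $\|s\|^2$, so let $k\ge2$. The function $\xi^k\hat s(\xi)$ has period $2\pi$. Hence, for $0<t\le1/2$ and $m\in\Z$,
\[
\hat s(2\pi(t+m))=b_m\,\hat s(2\pi t),\qquad b_m=\Big(\frac t{t+m}\Big)^k,\qquad \Big|\frac t{t+m}\Big|\le\frac1{|2m+1|}.
\]
In particular $b_0=1$, $\sum_m|b_m|\le\pi^2/4$, and $\sum_{m\ne0,-1}|b_m|\le\pi^2/4-2$. Poisson summation and Parseval's identity give
\[
\sum_ls(l+\tau)^2=2\int_0^{1/2}\Big|\sum_mb_me^{2\pi im\tau}\Big|^2|\hat s(2\pi t)|^2dt,\qquad
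\|s\|^2=2\int_0^{1/2}\sum_mb_m^2\,|\hat s(2\pi t)|^2dt .
\]
We have $1\le\sum b_m^2\le\pi^2/4$. The first bound in \eqref{samp-up} follows from $\pi^4/16<7$, and the second from
\[
\sum_m4\pi^2(t+m)^2b_m^2=4\pi^2t^2\sum_m\Big(\frac t{t+m}\Big)^{2k-2}\le\frac{\pi^4}4<25 .
\]
Since $b_{-1}$ is real, $|1+b_{-1}e^{-2\pi i\tau}|\ge|\sin2\pi\tau|$. If $k$ is odd and $\tau=1/2$, this modulus is at least one, because $b_{-1}<0$. In both cases
\[
\Big|\sum_mb_me^{2\pi im\tau}\Big|\ge\frac{\sqrt3}2-\Big(\frac{\pi^2}4-2\Big)>0.398,
\]
and \eqref{samp-low} follows from $0.398^2\cdot4/\pi^2>1/16$.
\end{proof}

For the purpose of localization, we state the multivariate bound for vector fields that need not be gradients. Set $\gamma_d=16^{1-d}/(200d)$.

\begin{lemma}\label{lem:R}
Every $s\in\Sc^j$, $0\le j\le d$, satisfies $R(s^2)\le7^d\|s\|^2$. If $w=(w_1,\dots,w_d)$ with $w_j\in\Sc^j$, then
\begin{equation}\label{R-low}
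\gamma_d\|w\|^2\le R(|w|^2)+\sum_{j<d}\|\partial_dw_j-\partial_jw_d\|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{samp-up} in the first $d-1$ variables on each layer, and then in the last variable. This proves the upper bound. For even $p$, the same argument with \eqref{samp-low} gives
\begin{equation}\label{R-even}
R(s^2)\ge16^{-d}\|s\|^2,\qquad s\in\Sc^j,\quad0\le j\le d,
\end{equation}
which implies \eqref{R-low}. Let $p$ be odd, and put
\[
Y_j=\sum_l\int_{\R^{d-1}}w_j(x',l+\tfrac12)^2\,dx' .
\]
Using \eqref{samp-low} on each layer, we find $\sum_jY_j\le16^{d-1}R(|w|^2)$. The function $w_d$ has odd order $p$ in $x_d$, so $\|w_d\|^2\le16Y_d$. For $j<d$ it has order $p+1$ in $x_j$, so $\|\partial_jw_d\|^2\le25\|w_d\|^2\le400Y_d$. Any $g\in H^1(0,1)$ satisfies $\|g\|^2\le2g(1/2)^2+\frac14\|g'\|^2$. Therefore, for $j<d$,
\[
\|w_j\|^2\le2Y_j+\tfrac14\|\partial_dw_j\|^2\le2Y_j+200Y_d+\tfrac12\|\partial_dw_j-\partial_jw_d\|^2 .
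\]
Adding these bounds to the one for $w_d$ yields \eqref{R-low}.
\end{proof}

\subsection{Quadrature rule on a patch.}
Let $R_h(g)=h^dR(g(h\,\cdot))$, and let $G_h$ be the composite Gauss rule on $D$ with $(p+1)^d$ points per element. Fix a smooth function $\zeta:\R\to[0,1]$ that vanishes on $(-\infty,1]$ and equals one on $[2,\infty)$. For $h\le\delta\le1/4$ define
\[
\eta(x)=\prod_{i=1}^d\zeta\Big(\frac{x_i}\delta\Big)\zeta\Big(\frac{1-x_i}\delta\Big),\qquad\chi=\eta^2 .
\]
The derivatives of order $m$ of $\eta$ and $\chi$ are $O(\delta^{-m})$. Products with $\eta$ or $\chi$ are extended by zero outside $D$. The quadrature rule on $D$ is
\begin{equation}\label{Q}
Q_h(g)=R_h(\chi g)+G_h((1-\chi)g).
\end{equation}
After nodes of weight zero are discarded, all weights are positive. Gauss points remain only in elements that are not contained in $[2\delta,1-2\delta]^d$, and there are at most $2d(2\delta N+1)N^{d-1}\le6d\delta N^d$ of these. Thus the average number of points per element satisfies
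\begin{equation}\label{count}
\rho_h\le1+6d(p+1)^d\,\delta .
\end{equation}

\begin{lemma}\label{lem:norm}
There is a number $L\ge p+3$, depending only on $p$, $d$, and $\zeta$, such that for $\delta\ge Lh$,
\begin{equation}\label{norm-equiv}
\tfrac12\gamma_d\|\nabla v\|_D^2\le Q_h(|\nabla v|^2)\le2\cdot7^d\|\nabla v\|_D^2,\qquad v\in\Sc^0_h .
\end{equation}
\end{lemma}
\begin{proof}
Rescale so that the elements are unit cells. Then $|\nabla\eta|+|\nabla\chi|\le C\epsilon$ with $\epsilon=h/\delta$. Let $w=\nabla v$, write $w_j=\sum_\alpha c^j_\alpha B^j_\alpha$ on $[0,N]^d$, and set
\[
\tilde w_j=\sum_\alpha\eta(\alpha)\,c_\alpha^jB^j_\alpha\in\Sc^j .
\]
Since $L\ge p+1$, this function is supported in $[0,N]^d$. On $\supp B^j_\alpha$ we have $|\eta-\eta(\alpha)|\le C\epsilon$. By \eqref{local}, on every cell $E$,
\[
\sup_E|\eta w_j-\tilde w_j|+\sum_{i\ne j}\sup_E|\eta\,\partial_iw_j-\partial_i\tilde w_j|\le C\epsilon\|w_j\|_E .
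\]
Together with $\partial_dw_j=\partial_jw_d$ and $\sup_E|w|\le C\|w\|_E$, this gives
\[
\big|R(\chi|w|^2)-R(|\tilde w|^2)\big|+\Big|\int\chi|w|^2-\|\tilde w\|^2\Big|+\sum_{j<d}\|\partial_d\tilde w_j-\partial_j\tilde w_d\|^2\le C\epsilon\|w\|^2 .
\]
Lemma~\ref{lem:R}, applied to $\tilde w$, now shows that
\[
\gamma_d\int\chi|w|^2-C\epsilon\|w\|^2\le R(\chi|w|^2)\le7^d\int\chi|w|^2+C\epsilon\|w\|^2 .
\]
The Gauss rule has positive weights and integrates $|w|^2$ exactly on each cell. Freezing $\chi$ on each cell, we see that its error for $(1-\chi)|w|^2$ is at most $C\epsilon\|w\|^2$. We add the two contributions and choose $L$ so large that the total error term is at most $\frac12\gamma_d\|w\|^2$.
\end{proof}

\subsection{The method of degree $p$.}
From now on we assume that $Lh\le\delta\le1/4$. Let $a_h$ and $\ell_h$ be obtained from \eqref{weak} by replacing each integral with $Q_h$. The discrete solution $u_h\in V_h$ is defined by
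\begin{equation}\label{method}
a_h(u_h,v)=\ell_h(v),\qquad v\in V_h .
\end{equation}

\begin{theorem}\label{thm:stab}
The form $a_h$ is symmetric and satisfies
\begin{equation}\label{coercive}
\frac{\gamma_dk_0}{2k_1}\,a(v,v)\le a_h(v,v)\le\frac{2\cdot7^dk_1}{k_0}\,a(v,v),\qquad v\in V_h .
\end{equation}
In particular, \eqref{method} is uniquely solvable for every $p\ge1$.
\end{theorem}
\begin{proof}
The weights are positive, so $Q_h(K_r\nabla v_r\cdot\nabla v_r)$ lies between $k_0$ and $k_1$ times $Q_h(|\nabla v_r|^2)$. The same is true of the exact integrals. Apply \eqref{norm-equiv} and sum over the patches.
\end{proof}

\begin{remark}
All proofs remain valid for a subspace of $V_h$ that satisfies \eqref{app1}--\eqref{app2} and contains the B-splines supported within a single patch. This covers uniform refinement of an arbitrary initial knot vector, with each initial element regarded as a patch.
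\end{remark}

\section{Energy error analysis.}

In this section and the next, we assume that $\|K\|_{p+1,\infty}<\infty$. We begin with a bound on the quadrature error.

\begin{lemma}\label{lem:cons}
Let $1\le m\le p+1$, $g\in W^{m,\infty}(D)$, and $w\in\Sc^j_h$ with $0\le j\le d$. Then
\[
\Big|Q_h(gw)-\int_Dgw\Big|\le C(h/\delta)^m\|g\|_{m,\infty}\|w\|_D .
\]
\end{lemma}
\begin{proof}
Write $w=\sum c_\alpha B^j_\alpha(\cdot/h)$, summing over the B-splines that are nonzero in the interior of $D$. On the support of each of them, $\chi g$ differs from a polynomial in $\Pc_{m-1}$ by at most $C(h/\delta)^m\|g\|_{m,\infty}$. By Lemma~\ref{lem:exact}, the polynomial contributes no error. Hence
\[
\Big|R_h(\chi gw)-\int_D\chi gw\Big|\le C(h/\delta)^m\|g\|_{m,\infty}\sum_\alpha h^d|c_\alpha| ,
\]
and the last sum is at most $C\|w\|_D$ by \eqref{local}. On each element, $G_h$ is exact for the product of $w$ with a polynomial in $\Pc_p$. Approximating $(1-\chi)g$ elementwise gives the same bound for the second part of \eqref{Q}.
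\end{proof}

\subsection{Optimal convergence in the energy norm.}
Define the consistency error
\[
\Ec(v)=\ell_h(v)-a_h(u,v)=(\ell_h-\ell)(v)-(a_h-a)(u,v),\qquad v\in V_h,
\]
and put $M_m=\|u\|_{m+1,\infty}+\|f\|_{m,\infty}$. We apply Lemma~\ref{lem:cons} to $g=f_r$, $w=v_r$, and to $g=(K_r\nabla u_r)_j$, $w=\partial_jv_r$. This gives
\begin{equation}\label{cons}
|\Ec(v)|\le C(h/\delta)^mM_m\|v\|_1,\qquad m=p,\ p+1 .
\end{equation}
Let $u^I\in V_h$ be any function satisfying \eqref{app1}, and set $e=u-u^I$ and $z=u_h-u^I$. By \eqref{method},
\begin{equation}\label{err-eq}
a_h(z,v)=\Ec(v)+a_h(e,v),\qquad v\in V_h .
\end{equation}
Since $Q_h(1)\le2$, the Cauchy--Schwarz inequality and \eqref{norm-equiv} give $|a_h(e,v)|\le C\|e\|_{1,\infty}\|v\|_1$. Taking $v=z$ and using \eqref{coercive}, we arrive at
\begin{equation}\label{z-bound}
\|z\|_1\le C\big(h^p+(h/\delta)^m\big)M_m .
\end{equation}
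In view of \eqref{app1} and \eqref{count}, we have proved the following result.

\begin{theorem}\label{thm:H1}
Let $p\ge1$, $d\ge1$, and $m\in\{p,p+1\}$. The solution of \eqref{method} satisfies
\begin{equation}\label{H1}
\|u-u_h\|_1\le C\big(h^p+(h/\delta)^m\big)\big(\|u\|_{m+1,\infty}+\|f\|_{m,\infty}\big).
\end{equation}
In particular, the choice $\delta=h^{1/(p+1)}$ is admissible for small $h$ and gives
\[
\|u-u_h\|_1\le Ch^pM_{p+1},\qquad \rho_h\le1+6d(p+1)^dh^{1/(p+1)} .
\]
\end{theorem}

\section{Error estimate in $L^2$.}

The duality argument requires two further bounds. The first uses the choice of nodes \eqref{nodes} once more. By a \emph{pair} we mean the union of two elements that share a face normal to the $x_d$-axis. For a union of elements $U$, we denote by $R_U$ and $G_U$ the parts of $R_h$ and $G_h$ with nodes in $U$. We omit the patch index when working on $D$.

\begin{lemma}\label{lem:super}
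The function $u^I$ in \eqref{app1} can be chosen so that, on every patch, $e=u-u^I$ satisfies
\[
\Big|R_U(\nabla e)-\int_U\nabla e\Big|+\Big|G_E(\nabla e)-\int_E\nabla e\Big|\le Ch^{p+1+d}\|u\|_{p+2,\infty}
\]
for all pairs $U$ that meet $\supp\chi$ and all elements $E$.
\end{lemma}
\begin{proof}
On $E$, the rule $G_E$ is exact for $\nabla u^I$ and for the Taylor polynomial of degree $p$ of $\nabla u$. This bounds the second term for any choice of $u^I$.

For a function $g$ of one variable, let $\lambda(g)$ be the coefficient of $B_{p+1}$ in the B-spline expansion of the polynomial that interpolates $g$ at $p+1$ fixed points of $[0,1]$. The operator $\Pi_1g=\sum_l\lambda(g(\cdot+l))B_{p+1}(\cdot-l)$ is local, reproduces $\Pc_p$, and commutes with integer translations. Hence $x^{p+1}-\Pi_1x^{p+1}$ has period one. It differs from $\beta_{p+1}(\{x\})$, where $\{x\}$ is the fractional part, by a $C^{p-1}$ spline of degree $p$ and period one. Such a spline has equal B-spline coefficients, so it is constant. Thus
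\begin{equation}\label{saw}
(x^{p+1}-\Pi_1x^{p+1})'=(p+1)\beta_p(\{x\}).
\end{equation}

Let $\Pi$ be the tensor product of $d$ copies of $\Pi_1$, scaled to the mesh. Start from any $u^I$ satisfying \eqref{app1}. For each B-spline supported in $D$, replace its coefficient in $u^I$ by its coefficient in $\Pi u$. Both coefficients are within $Ch^{p+1}\|u\|_{p+1,\infty}$ of the coefficient of a local Taylor polynomial of $u$, by \eqref{local} and the definition of $\Pi$. Therefore \eqref{app1} is preserved. Since $\delta\ge(p+3)h$, we now have $u^I=\Pi u$ on every pair $U$ that meets $\supp\chi$.

Expand $u$ to degree $p+1$ about a point $x_U\in U$. The only monomials in $\Pc_{p+1}$ that $\Pi$ does not reproduce are the $x_i^{p+1}$. By \eqref{saw},
\[
\partial_ie(x)=\frac{h^p}{p!}\,\beta_p(\{x_i/h\})\,\partial_i^{p+1}u(x_U)+O\big(h^{p+1}\|u\|_{p+2,\infty}\big),\qquad x\in U .
\]
The leading term has integral zero over $U$. By \eqref{nodes}, its values at the two nodes in $U$ either vanish or are opposite. This bounds the first term.
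\end{proof}

Let $\Uc$ be the family of all boxes in $D$ made of at most $p+1$ elements in each direction. It contains the elements, the pairs, and the supports of the B-splines lying in $D$, and it has bounded overlap. We write $\osc_Ug=\sup_{x,y\in U}|g(x)-g(y)|$, with suprema taken over the interiors of elements.

\begin{lemma}\label{lem:dual}
Let $\phi_h$ satisfy \eqref{app2}, and let $e$ be as in Lemma~\ref{lem:super}. Then
\begin{align}
|(a_h-a)(v,\phi_h)|&\le C(h/\delta)\|v\|_1\|\phi\|_2,\qquad v\in V_h,\label{dual1}\\
|(a_h-a)(e,\phi_h)|&\le C(h/\delta)\,h^p\|u\|_{p+2,\infty}\|\phi\|_2 .\label{dual2}
\end{align}
\end{lemma}
\begin{proof}
We work on one patch and set $\psi=K_r\nabla\phi_h$. Comparing $\nabla\phi_h$ with the mean of $\nabla\phi$ over $U\in\Uc$, and using an inverse inequality and the Poincar\'e inequality, we obtain
\[
h^{d/2}\osc_U\nabla\phi_h\le C\big(\|\nabla(\phi-\phi_h)\|_U+h\|\phi\|_{2,U}\big),\qquad h^{d/2}\sup_U|\nabla\phi_h|\le C\|\nabla\phi_h\|_U .
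\]
The matrices $\chi K_r$ and $(1-\chi)K_r$ have Lipschitz constants $C/\delta$. It follows that the numbers
\[
\omega_U=h\sup_U|\psi|+\osc_U(\chi\psi)+\osc_U((1-\chi)\psi)
\]
satisfy
\begin{equation}\label{omega}
\sum_{U\in\Uc}h^d\omega_U^2\le C(h/\delta)^2\|\phi\|_2^2 .
\end{equation}

To prove \eqref{dual1}, expand $\partial_jv=\sum c_\alpha B^j_\alpha(\cdot/h)$. The B-splines that contribute to $\chi\psi_j\partial_jv$ have supports $U_\alpha\in\Uc$. By Lemma~\ref{lem:exact} we may subtract a constant from $\chi\psi_j$ on each $U_\alpha$, so the error of $R_h$ is at most $C\sum h^d|c_\alpha|\,\omega_{U_\alpha}$. Similarly, the error of $G_h$ for $(1-\chi)\psi_j\partial_jv$ is at most $C\sum_Eh^{d/2}\|\partial_jv\|_E\,\omega_E$. Now use the Cauchy--Schwarz inequality, \eqref{local}, and \eqref{omega}.

To prove \eqref{dual2}, cover $\supp\chi$ by nonoverlapping pairs. On each pair $U$, split $\chi\psi$ into its value at one point and a remainder. Lemma~\ref{lem:super} applies to the first part and \eqref{app1} to the second. This gives
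\[
\Big|R_U(\chi\psi\cdot\nabla e)-\int_U\chi\psi\cdot\nabla e\Big|\le Ch^{p+d}\,\omega_U\|u\|_{p+2,\infty}.
\]
The same bound holds on each element for $G_E$ and $(1-\chi)\psi$. Summation and \eqref{omega} complete the proof.
\end{proof}

\subsection{Optimal convergence in $L^2$.}
We say that \eqref{pde} is $H^2$-regular if its solution with any right-hand side $g\in L^2(\Omega)$ has $H^2$ norm at most $C\|g\|$.

\begin{theorem}\label{thm:L2}
Let $p\ge1$, $d\ge1$, and let \eqref{pde} be $H^2$-regular. Then
\[
\|u-u_h\|\le C(h/\delta)^{p+1}\big(\|u\|_{p+2,\infty}+\|f\|_{p+1,\infty}\big).
\]
In particular, for $0<\varepsilon\le1$, the fixed width $\delta=\varepsilon/(6d(p+1)^d)$ gives the orders $p$ in $H^1$ and $p+1$ in $L^2$ with at most $1+\varepsilon$ points per element.
\end{theorem}
\begin{proof}
Take $u^I$ from Lemma~\ref{lem:super}, and let $e=u-u^I$ and $z=u_h-u^I$. Let $\phi$ solve \eqref{pde} with right-hand side $z$, and let $\phi_h$ satisfy \eqref{app2}. By \eqref{err-eq} and $a(e,\phi)=\int_\Omega ez$,
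\[
\|z\|^2=a(z,\phi)=a(z-e,\phi-\phi_h)+\int_\Omega ez+(a_h-a)(e-z,\phi_h)+\Ec(\phi_h).
\]
We bound the first two terms by \eqref{app1} and \eqref{app2}, the third by Lemma~\ref{lem:dual}, and the last by \eqref{cons}. Since $\|\phi\|_2\le C\|z\|$, this yields
\[
\|z\|\le C(h/\delta)\big(\|z\|_1+h^pM_{p+1}\big)+C(h/\delta)^{p+1}M_{p+1}.
\]
By \eqref{z-bound}, the right-hand side is at most $C(h/\delta)^{p+1}M_{p+1}$. The error bound follows from \eqref{app1}, and the last assertion from \eqref{count} and \eqref{H1}.
\end{proof}

\section{Lower bounds for the number of points.}

\subsection{Uniform refinement.}

\begin{proposition}\label{prop:count}
Any family of rules with nonsingular stiffness matrices on $V_h$ has $\liminf_{h\to0}\rho_h\ge1/d$. Among families that also have nonsingular mass matrices and converge with order $p$ in $H^1$ for smooth solutions, the infimum of $\limsup_{h\to0}\rho_h$ equals one.
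\end{proposition}
\begin{proof}
A node contributes a term of rank at most $d$ to the stiffness matrix, and of rank at most one to the mass matrix. The space $V_h$ contains $(N-p)^d$ independent B-splines on each patch. This proves both lower bounds.

For even $p$, localizing \eqref{R-even} as in Lemma~\ref{lem:norm} gives $Q_h(v^2)\ge\frac12 16^{-d}\|v\|_D^2$ on $\Sc_h^0$ when $\delta/h$ is large. The value one is then attained by Theorem~\ref{thm:H1}. For odd $p$, replace \eqref{nodes} by $\theta_\nu=(1/4,\dots,1/4)$. Then \eqref{R-even} holds, so both matrices are nonsingular. By Lemma~\ref{lem:SF}, Lemma~\ref{lem:exact} holds with $\Pc_{p-1}$ in place of $\Pc_p$. This is all that the proof of \eqref{H1} uses when $m=p$. It remains to fix $\delta$ as small as we please.
\end{proof}

\begin{remark}
If $d\ge2$ and the mass matrix is allowed to be singular, we do not determine the best constant within the interval $[1/d,1]$.
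\end{remark}

\subsection{Fixed boundary closures and general knots.}
In the rest of the paper $d=1$ and $p\ge2$. We consider quasi-uniform partitions of $[0,1]$, and $V_h$ denotes the $C^{p-1}$ splines of degree $p$ that vanish at both ends. Rules are identified with measures, and we write $\mu(g)=\int g\,d\mu$.

\begin{definition}\label{def:order}
A family of rules $Q_h$ with positive weights \emph{has order $p$} if the following conditions hold.
\begin{enumerate}
\item[(i)] There are $c,C>0$ such that $c\|v'\|^2\le Q_h(|v'|^2)\le C\|v'\|^2$ for all $h$ and all $v\in V_h$.
\item[(ii)] For every $u\in\Pc_p$, the function $u_h\in u+V_h$ defined by $Q_h(u_h'v')=-Q_h(u''v)$, $v\in V_h$, satisfies $\|u-u_h\|_1=O(h^p)$.
\end{enumerate}
\end{definition}

On uniform partitions, the rule \eqref{Q} with $\delta=h^{1/(p+1)}$ has order $p$, by Lemmas~\ref{lem:norm} and \ref{lem:cons}.

For an integer $n\ge p+3$, let $\Tc_n$ be the space of $C^{p-1}$ splines of degree $2p-1$ with integer knots and support in $[1,n-1]$. Let $b_1,\dots,b_J$ be the B-splines of degree $p$ for the knots $0,1,\dots,n$, where $0$ and $n$ are repeated $p$ times. They span the $C^{p-1}$ splines of degree $p$ on $[0,n]$ that vanish at both ends.

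\begin{lemma}\label{lem:prod}
Every $s\in\Tc_n$ can be written as $s=\sum_jg_jb_j$ with $g_j\in\Pc_{p-1}$ and $g_1(0)=g_J(n)=0$.
\end{lemma}
\begin{proof}
On $[0,n]$ we have $s=\sum_{l=1}^{n-1}q_l(x)(x-l)_+^p$ with $q_l\in\Pc_{p-1}$. The functions $v_l=(x-l)^p_+-(n-l)^px/n$ lie in the span of the $b_j$, and $s-\sum q_lv_l=xq(x)$ with $q\in\Pc_{p-1}$. Evaluation at $n$ gives $q(n)=0$. Hence the remainder is $x(n-x)$ times a polynomial in $\Pc_{p-2}$, and $x(n-x)$ also lies in the span of the $b_j$. Finally, only $b_1$ has a nonzero derivative at $0$, so $s'(0)=0$ forces $g_1(0)=0$. The same argument applies at $n$.
\end{proof}

The next lemma is a form of the classical lower bound for Gaussian rules on spline spaces \cite{MP}.

\begin{lemma}\label{lem:half}
Let $\mu$ be a locally finite positive measure with $\mu((1,n-1))>0$ and $\mu(s')=0$ for all $s\in\Tc_n$. Then $\supp\mu$ has at least $p(n-3)/2$ points in $(1,n-1)$.
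\end{lemma}
\begin{proof}
Let $W$ be the space of $C^{p-2}$ splines of degree $2p-2$ with integer knots and support in $[1,n-1]$. It has a basis of $p(n-3)+1$ continuous B-splines, whose sum is positive on $(1,n-1)$. The functions of mean zero in $W$ are the derivatives of those in $\Tc_n$. Therefore $\mu(w)=\gamma\int w$ on $W$, with $\gamma>0$.

Suppose that there are only $m$ points, with $2m+1\le\dim W$. Convolve the first $2m+1$ B-splines with a Gaussian. Some combination of the resulting functions, with a coefficient vector of length one, has double zeros at these $m$ points. A spline has no more sign changes than its B-spline coefficients. Its convolution with a Gaussian has no more real zeros, counted with multiplicity, than the spline has sign changes \cite{Kar}. Our combination thus has no further zeros, and we may take it to be nonnegative. Let the variance tend to zero and pass to a subsequence. We obtain a nonzero $w\in W$ with $w\ge0$ that vanishes at the $m$ points. Then $0=\mu(w)=\gamma\int w>0$, a contradiction.
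\end{proof}

A family of rules on uniform partitions has a \emph{fixed closure} if, after scaling to unit elements, it repeats one pattern in all elements except a fixed number at each end, and neither this pattern nor the rules at the two ends depend on $N$.

\begin{theorem}\label{thm:lower}
Let $p\ge2$.
\begin{enumerate}
\item[(a)] A family of order $p$ with a fixed closure has at least $p/2$ points per interior element.
\item[(b)] For every $\varepsilon>0$ there is a quasi-uniform sequence of partitions with simple knots on which every family of order $p$ satisfies $\liminf\rho_h\ge p/2-\varepsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $b\in V_h$ be a B-spline and let $u\in\Pc_p$. Since $u-u_h\in V_h$, Definition~\ref{def:order} gives
\[
|Q_h((u'b)')|=|Q_h((u-u_h)'b')|\le C\|u-u_h\|_1\|b'\|\le Ch^{p-1/2}.
\]
By linearity, this holds uniformly for $u'=(x-x_0)^m$ with $0\le m\le p-1$ and $x_0\in[0,1]$. Substitute $x=x_0+hy$, and let $\mu_h$ be the rule in the variable $y$, with weights divided by $h$. Then
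\begin{equation}\label{resid}
|\mu_h((y^mb)')|\le Ch^{1/2},\qquad0\le m\le p-1 .
\end{equation}

(a) Choose $x_0$ as the left end of $\supp b$. For large $N$, the left-hand sides of \eqref{resid} form a finite set that does not depend on $N$, so they are all zero. By Lemma~\ref{lem:prod}, the scaled rule on $[0,N]$ annihilates the derivatives of all functions in $\Tc_N$. It has positive mass in $(1,N-1)$ by (i). Lemma~\ref{lem:half} shows that it has at least $p(N-3)/2$ nodes, and we let $N\to\infty$.

(b) Fix $n\ge p+3$ so large that $m_0=p(n-3)/2$ satisfies $m_0/(n+p-1)\ge p/2-\varepsilon$. For $0<\kappa<1/p$, consider the knot sequence on $\R$ with period $n$ whose knots in $[0,n)$ are
\begin{equation}\label{knots}
0,\ \kappa,\ \dots,\ (p-1)\kappa,\ 1,\ 2,\ \dots,\ n-1 .
\end{equation}
Call a nonzero locally finite positive measure $\mu$ \emph{exact} if $\mu((gb)')=0$ for all $g\in\Pc_{p-1}$ and all B-splines $b$ of degree $p$ on these knots. The choice $g=1$ shows that $\mu(w)=\gamma\int w$ for all B-splines $w$ of degree $p-1$, with a common constant $\gamma$. These B-splines form a partition of unity and have supports of length at most $p$. Hence $\gamma>0$, and $\mu(I)\le\gamma(|I|+2p)$ for every interval $I$.

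We claim that, for some $\kappa$, the support of every exact measure has at least $m_0$ points in $(0,n)$. Otherwise there are counterexamples $\mu^\kappa$, normalized by $\gamma=1$, for a sequence $\kappa\to0$. By the mass bound, a subsequence converges vaguely to a measure $\mu$ with fewer than $m_0$ support points in $(0,n)$. Testing with the B-spline with knots $1,\dots,p+1$ gives $\mu((1,n-1))>0$.

Let $s=\sum g_jb_j\in\Tc_n$ be as in Lemma~\ref{lem:prod}, and set $s^\kappa=\sum g_jb_j^\kappa$. Here $b_j^\kappa$ is obtained from $b_j$ by replacing the multiple knots $0$ and $n$ with the clusters in \eqref{knots}. B-splines depend continuously on their knots \cite{Schu}. Thus $b_j^\kappa\to b_j$ uniformly, and the derivatives are uniformly bounded. The derivatives also converge uniformly, except near $0$ for $j=1$ and near $n$ for $j=J$. Since $g_1(0)=g_J(n)=0$, it follows that $(s^\kappa)'\to s'$ uniformly. Hence $\mu(s')=\lim\mu^\kappa((s^\kappa)')=0$. This contradicts Lemma~\ref{lem:half} and proves the claim.

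Fix such a $\kappa$. Partition $[0,1]$ by $M$ periods of \eqref{knots}, scaled by $h=1/(nM)$, and let $Q_h$ have order $p$. The derivatives of the B-splines of degree $p$ on the periodic knots have no common zero. Indeed, at such a point all B-splines of degree $p-1$, normalized to integral one, would have the same value, which is impossible. The upper bound in (i) therefore bounds the mass of the scaled rules on each period away from the ends. The lower bound in (i) keeps this mass away from zero.

Suppose that, for arbitrarily large $M$, some period at least $\sqrt M$ periods from both ends has fewer than $m_0$ nodes in its interior. Take its left end as $x_0$. By \eqref{resid}, a subsequence of the measures $\mu_h$ converges vaguely to an exact measure with fewer than $m_0$ support points in $(0,n)$, contrary to the claim. Thus all but $o(M)$ periods contain at least $m_0$ nodes. Each period has $n+p-1$ elements, and (b) follows.
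\end{proof}

\end{document}
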